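\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{A character formula for the number of subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newenvironment{proof}{\par\medskip\noindent{\bf Proof: }}
  {\unskip\hfill$\Box$\par\bigskip}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1: }}
  {\unskip\hfill$\Box$\par\bigskip}

\newcommand\Ent{\mathop{\mathrm{Ent}}\nolimits}
\newcommand\Ex{\mathbb{E}}
\newcommand\zet{\mathbb{Z}}
\newcommand\real{\mathbb{R}}
\newcommand\ba{{\bf a}}

\begin{document}
\baselineskip=17pt

\maketitle

\begin{abstract}
We determine the number of subset sums of an arbitrary sequence
$a_1,\ldots,a_n$ in an arbitrary abelian group, up to a factor which is
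exponential in a natural dimension of the sequence. It is the reciprocal
of the average of $\exp(-\sum_i\|\chi(a_i)\|)$ over all characters $\chi$.
The classical Fourier estimate has squares in place of these first powers,
and is only a lower bound. Our formula has matching upper and lower bounds
with absolute constants, and assumes nothing about the length of the
sequence or the subgroups of the group. It also gives a condition on
characters for the subset sums to cover a finite group $G$, which is
necessary and sufficient up to a power of $\log\log|G|$.
\end{abstract}

\leftline{{\bfseries Keywords:\enspace}
  subset sums, characters, isoperimetry, abelian groups}
\leftline{{\bfseries MSC:\enspace} 11B13, 11B30}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $G$ is an additive abelian group, $\ba=(a_1,\ldots,a_n)$ is a
sequence in $G$, and logarithms are natural. For
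$J\subseteq[n]=\{1,\ldots,n\}$ we put
$\Sigma_J=\{\sum_{i\in I}a_i : I\subseteq J\}$, and we write $\Sigma(\ba)$
for $\Sigma_{[n]}$. A finite set is regarded as a sequence with distinct
terms. The \emph{stabilizer} of $S\subseteq G$ consists of all $g$ with
$S+g=S$. A \emph{character} is a homomorphism $\chi:G\to\real/\zet$, and
$\|x\|$ is the distance from $x$ to the nearest integer. Integrals over
characters use the Haar probability measure, so for finite $G$ they are
averages.

How many subset sums does a given sequence have? Erd\H{o}s and
Heilbronn~\cite{EH} approached this question in two ways when $G$ has prime
order $p$. Using characters, they showed that the subset sums of a set $A$
are equidistributed if $|A|/p^{2/3}\to\infty$. By a combinatorial argument,
they showed that a constant times $\sqrt p$ elements already suffice to
cover the group. The second method extends to all abelian groups.

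\begin{theorem}[DeVos, Goddyn, Mohar, \v{S}\'amal \cite{DGMS}]
\label{dgms_thm}
If $A\subseteq G$ is finite and $H$ is the stabilizer of $\Sigma(A)$, then
$|\Sigma(A)|\ge|H|+\frac1{64}|A\setminus H|^2$.
\end{theorem}

Griffiths~\cite{Gr} found the asymptotically best constant, and further
sharp bounds of this kind appear in~\cite{Ba,BGGH}. These results describe
the worst case, and most sets have far more subset sums. For individual
sets there are the structure theorems of Szemer\'edi and Vu~\cite{SV},
Conlon, Fox and Pham~\cite{CFP}, and Carpenter, Defant and
Kravitz~\cite{CDK}. They compare $A$ with a progression of bounded rank,
and they concern particular groups and the range in which $|\Sigma(A)|$ is
at most a fixed power of $|A|$.

Characters give an estimate for every individual sequence. Applying the
Cauchy--Schwarz inequality and Parseval's identity to the number of
representations, we get
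$$
 \frac1{|\Sigma(\ba)|}\le\int\prod_{i=1}^n\cos^2(\pi\chi(a_i))\,d\chi
 \le\int\exp\Bigl(-\pi^2\sum_{i=1}^n\|\chi(a_i)\|^2\Bigr)\,d\chi .
$$
However, this counts only the typical sums. For
$\{1,\ldots,n\}\subseteq\zet$ it gives the order $n^{3/2}$ rather than
$n^2$, which is the gap between the two results of Erd\H{o}s and Heilbronn.
We will show that deleting the squares gives the right answer for every
sequence. Define
$$
 \ell(\chi)=\sum_{i=1}^n\|\chi(a_i)\|,\qquad
 Z(t)=\int e^{-t\ell(\chi)}\,d\chi,\qquad \Psi(t)=-\log Z(t).
$$
For $0\le t\le1$, let $\Lambda(t)$ be the expectation of $\log|\Sigma_J|$,
where $J$ contains each index independently with probability $t$. The error
in our formula is bounded by either of the two quantities
$$
 D=\int_0^1\bigl(\Psi(1)-\Psi(t)\bigr)\,dt,\qquad
 D^*=\int_0^1\bigl(\Lambda(1)-\Lambda(t)\bigr)\,dt .
$$
Both should be thought of as dimensions. For instance, if
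$Z(t)\le t^{-r}Z(1)$ for $0<t\le1$, then $D\le r$. Likewise, $D^*$ is
bounded if $\Sigma(\ba)$ shrinks only polynomially when we pass to a random
subsequence. Here is our main result.

\begin{theorem}\label{main_thm}
Every finite sequence $\ba$ in every abelian group satisfies
$$
 \Bigl|\,\log|\Sigma(\ba)|+\log\int e^{-\ell(\chi)}\,d\chi\,\Bigr|
 \le160\min\{D,D^*\}.
$$
Moreover $D^*\le\frac32d$, where $d$ is the largest size of a set
$J\subseteq[n]$ with $|\Sigma_J|=2^{|J|}$.
\end{theorem}

Thus $1/Z(1)$ is the order of magnitude of $|\Sigma(\ba)|$ whenever the
dimension is bounded, and in general we lose only a constant factor per
dimension. For lower bounds the following form is convenient.

\begin{corollary}\label{lower_cor}
Let $M,r>0$. If $Z(t)\le t^{-r}/M$ for $0<t\le1$, then
$|\Sigma(\ba)|\ge81^{-r}M$.
\end{corollary}

As an illustration, standard estimates for $Z(t)$ now give the next bound.
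Its case $k=1$ is a quadratic bound like that of Theorem~\ref{dgms_thm},
and its case $k=2$ is cubic for Sidon sets.

\begin{corollary}\label{energy_cor}
Let $A$ be a set of $n\ge1$ elements of a finite group $G$, and suppose
that no proper subgroup contains more than half of $A$. Let $T$ be the
number of solutions of $x_1+\cdots+x_k=y_1+\cdots+y_k$ in $A$. Then
$|\Sigma(A)|\ge c_k\min\{|G|,\,n^{2k+1}/T\}$, where $c_k>0$ depends only
on~$k$.
\end{corollary}

An error proportional to the dimension cannot be avoided in
Theorem~\ref{main_thm}. Take vectors $v_1,\ldots,v_m$ which generate
$\zet^r$, repeat each of them $k$ times, and let $k\to\infty$. Then
$D\to r$, and $|\Sigma(\ba)|\,Z(1)$ tends to
$2^{-r}r!\,\mathrm{vol}(Y)\,\mathrm{vol}(Y^\circ)$, where $Y$ is the
zonotope $\sum_j[-v_j,v_j]$ and $Y^\circ$ is its polar. This volume product
is exponentially larger for a nearly round zonotope than for a cube. In
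this limit our theorem becomes the Blaschke--Santal\'o inequality together
with Reisner's reverse inequality~\cite{Re}, with weaker constants. The
theorem extends both to discrete sets of subset sums, which may have many
gaps and may wrap around the group. In a related spirit,
Sanders~\cite{Sa} compares sets of polynomial growth with Bohr sets.

If we allow a constant factor in the exponent, we can dispense with the
dimension altogether.

\begin{theorem}\label{power_thm}
Let $K>0$ and put $\epsilon=2e^{-\sqrt K/7}$. Then
$$
 \log|\Sigma(\ba)|\ge(1-\epsilon)\,\Psi(1/K)
 \qquad\mbox{and}\qquad
 \Psi(K)\ge(1-\epsilon)\log|\Sigma(\ba)| .
$$
\end{theorem}

So a sequence has few subset sums precisely when many characters have
small $\ell(\chi)$. The same argument addresses the covering problem of
Erd\H{o}s and Heilbronn in every finite abelian group. The result is
analogous to Banaszczyk's transference theorems for lattices~\cite{Ban}.

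\begin{theorem}\label{cover_thm}
Let $G$ be finite and nontrivial, and put $K=49\log^2(8\log|G|)$.
\begin{enumerate}
\item If $\sum_{\chi\ne0}e^{-\ell(\chi)/K}\le\frac12$, then
$\Sigma(\ba)=G$.
\item If $\Sigma(\ba)=G$, then
$\sum_{\chi\ne0}e^{-K\ell(\chi)}\le\frac12$.
\end{enumerate}
\end{theorem}

For a basis of $(\zet/2\zet)^r$ the sum in the second part is
$(1+e^{-K/2})^r-1$, so there $K$ must have order at least $\log\log|G|$.
We have not determined the best order of $K$ in either part. Nor does our
method recover the sharp constants of~\cite{Ba,BGGH,Gr}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}

All of our results come from one chain of comparisons between $\Lambda$ and
$\Psi$. We first establish its links, and then deduce the theorems.

The plan is as follows. We measure how far a probability distribution $f$
on $G$ is from being invariant under $a_1,\ldots,a_n$ in two ways. The
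first, $P(f)$, is the boundary used in~\cite{EH,DGMS}. The second, $Q(f)$,
is an average of $\ell$. Minimizing entropy plus a multiple of $P$
essentially gives $\Lambda$ (Lemma~\ref{sums_lem}), and doing the same with
$Q$ essentially gives $\Psi$ (Lemma~\ref{char_lem}). The quantities $P$ and
$Q$ are not comparable, but each controls the other after $f$ has been
convolved with its reflection (Lemma~\ref{smooth_lem}). Such a convolution
may add a great deal of entropy. The key point is that it does not do so
when $f$ is a minimizer (Lemma~\ref{double_lem}).

Several ideas are borrowed. Pl\"unnecke's inequality was applied to subset
sums by Alon, Linial and Meshulam~\cite{ALM}. Lemma~\ref{smooth_lem} uses
the dyadic argument behind Marchaud's inequality, and the smoothing effect
of convolving densities of bounded variation is exploited in~\cite{BCG}.
Comparing an extremal object with its intersections with its translates is
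the principle of Hamidoune's isoperimetric method~\cite{Ham}, and
conditioning an entropy minimizer on a sum is a step in the proof of
Marton's conjecture~\cite{GGMT}. An earlier comparison between boundaries
and characters, with a loss depending on $n$, is the Buser inequality
of~\cite{KKRT}.

We may assume that $G$ is finite. Indeed, passing to the subgroup generated
by $\ba$ changes neither $\Psi$ nor $\Lambda$, so suppose that
$G=\zet^r\oplus F$ with $F$ finite. For large $m$ the projection onto
$(\zet/m\zet)^r\oplus F$ is injective on $\Sigma(\ba)$, and hence preserves
$\Lambda$ and $d$. The integrals $Z(t)$ for these quotients are Riemann sums
for the original ones. Since $0\le\Psi(t)\le tn/2$, the quantity $D$
converges as well.

Let $f$ be a probability distribution on $G$. Its entropy is
$\Ent(f)=-\sum_gf(g)\log f(g)$. We write $f^\sharp$ for the distribution of
$X-X'$, where $X$ and $X'$ are independent with distribution $f$. For
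$x\in G$ we define
$$
 \Delta_f(x)=\tfrac12\sum_g|f(g+x)-f(g)|,\qquad
 \Theta_f(x)=\tfrac12\sum_g\bigl(\sqrt{f(g+x)}-\sqrt{f(g)}\bigr)^2 .
$$
Both lie in $[0,1]$, and $\Delta_f(x+y)\le\Delta_f(x)+\Delta_f(y)$. For the
uniform distribution $u_S$ on a set $S$ we have
$\Delta_{u_S}(x)=|(S+x)\setminus S|/|S|$. By Parseval's identity,
$$
 \sigma_f(\chi)=\frac1{|G|}\Bigl|\sum_g\sqrt{f(g)}\,e^{2\pi i\chi(g)}\Bigr|^2
$$
is a probability distribution on the characters, and
\begin{equation}\label{theta_eq}
 \Theta_f(x)=1-\sum_g\sqrt{f(g+x)f(g)}
 =\sum_\chi\sigma_f(\chi)\bigl(1-\cos2\pi\chi(x)\bigr).
\end{equation}
Now put
$$
 P(f)=\sum_{i=1}^n\Delta_f(a_i),\qquad
 Q(f)=\sum_\chi\sigma_f(\chi)\,\ell(\chi),
$$
and for $N\in\{P,Q\}$ and $t\ge0$ let
$$
 W_N(t)=\min_f\bigl(\Ent(f)+tN(f)\bigr).
$$
The minimum exists by compactness. The functions $W_P$, $W_Q$, $\Psi$ and
$\Lambda$ are nonnegative, nondecreasing and Lipschitz. For two such
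functions we write $U\prec_\lambda W$ if
$$
 U(s)\le W(t)+\lambda s\,W'(t)
$$
for all $s>0$ and almost all $t$ in the domain of $W$.

We will use the following three published results.

\begin{theorem}[Ruzsa \cite{Ru}]\label{ruzsa_thm}
If $S,B_1,\ldots,B_m\subseteq G$ are nonempty and
$|S+B_i|\le\alpha_i|S|$ for each $i$, then some nonempty $X\subseteq S$
satisfies $|X+B_1+\cdots+B_m|\le\alpha_1\cdots\alpha_m|X|$.
\end{theorem}

\begin{theorem}[Entropic uncertainty principle \cite{MU}]\label{unc_thm}
Every probability distribution $f$ on $G$ satisfies
$\Ent(f)+\Ent(\sigma_f)\ge\log|G|$.
\end{theorem}

\begin{theorem}[Haussler, Littlestone, Warmuth \cite{HLW}]\label{hlw_thm}
Let $\mathcal F$ be a family of subsets of a finite set, and suppose that
$|\{F\cap I:F\in\mathcal F\}|<2^{|I|}$ whenever $|I|>d$. Then at most
$d\,|\mathcal F|$ unordered pairs of members of $\mathcal F$ differ in
exactly one element.
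\end{theorem}

\begin{lemma}\label{sums_lem}
We have $\Lambda\le W_P$ on $[0,1]$, and $W_P\prec_{3/2}\Lambda$.
\end{lemma}

\begin{proof}
Let $S\subseteq G$ be nonempty. Theorem~\ref{ruzsa_thm}, applied to the
sets $\{0,a_i\}$ with $i\in J$, gives
$\log|\Sigma_J|\le\log|S|+\sum_{i\in J}\Delta_{u_S}(a_i)$. Averaging over
$J$, we obtain
\begin{equation}\label{set_eq}
 \Lambda(t)\le\Ent(u_S)+tP(u_S).
\end{equation}
Given a distribution $f$, let $S_y=\{g:f(g)>y\}$. Then $f$ is the average
of the distributions $u_{S_y}$ with respect to the probability measure
$|S_y|\,dy$ on $[0,1]$. As the sets $S_y$ are nested, $P(f)$ equals the
average of $P(u_{S_y})$. By concavity, $\Ent(f)$ is at least the average of
$\Ent(u_{S_y})$. So \eqref{set_eq} holds with $f$ in place of $u_S$, which
is the first assertion.

Differentiating $\Lambda$ one coordinate at a time gives
\begin{equation}\label{russo_eq}
 \Lambda'(t)=\Ex\sum_{i=1}^n
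 \log\frac{|\Sigma_{J\cup\{i\}}|}{|\Sigma_{J\setminus\{i\}}|}.
\end{equation}
Fix $J$ and $i$, and put $S=\Sigma_J$, $S'=\Sigma_{J\setminus\{i\}}$ and
$\delta=\Delta_{u_{S'}}(a_i)$. The corresponding term in \eqref{russo_eq}
is $\log(1+\delta)\ge\frac23\delta$. We claim that
$\Delta_{u_S}(a_i)\le\delta$. If $i\notin J$, then $S=S'$. Otherwise
$S=S'\cup(S'+a_i)$, so $|S|\ge|S'|$ and
$(S+a_i)\setminus S\subseteq(S'+2a_i)\setminus(S'+a_i)$. This proves the
claim. Consequently
$$
 W_P(s)\le\Ex\bigl(\log|\Sigma_J|+sP(u_{\Sigma_J})\bigr)
 \le\Lambda(t)+\tfrac32s\,\Lambda'(t),
$$
as required.
\end{proof}

In the next two lemmas we need the Fourier series
\begin{equation}\label{series_eq}
 \|x\|=\frac2{\pi^2}\sum_{k=1,3,5,\ldots}\frac{1-\cos2\pi kx}{k^2}.
\end{equation}

\begin{lemma}\label{char_lem}
We have $\Psi\le W_Q$ and $W_Q\prec_1\Psi$.
\end{lemma}

\begin{proof}
Jensen's inequality gives
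$\Ent(\sigma_f)-tQ(f)\le\log\sum_\chi e^{-t\ell(\chi)}=\log|G|-\Psi(t)$ for
every $f$. Together with Theorem~\ref{unc_thm}, this yields
$\Ent(f)+tQ(f)\ge\Psi(t)$.

Now fix $t>0$. By \eqref{series_eq}, the function $e^{-t\|x\|/2}$ is the
Fourier transform of a compound Poisson distribution on $\zet$. Let
$\xi_1,\ldots,\xi_n$ be independent with this distribution, and let $p$ be
the distribution of $\sum_i\xi_ia_i$. Its Fourier transform is
$e^{-t\ell/2}$, so $\sum_gp(g)^2=Z(t)$. Put $f=p^2/Z(t)$. Then $\sigma_f$
is proportional to $e^{-t\ell}$, and hence $Q(f)=\Psi'(t)$. By Jensen's
inequality again,
$$
 \Ent(f)\le2\log\sum_g\sqrt{f(g)}=\Psi(t).
$$
Therefore $W_Q(s)\le\Psi(t)+s\Psi'(t)$.
\end{proof}

\begin{lemma}\label{double_lem}
Let $N\in\{P,Q\}$, and let $f$ attain the minimum which defines $W_N(t)$.
Then $\Ent(f^\sharp)\le W_N(t)$.
\end{lemma}

\begin{proof}
Put $h=f^\sharp$. When $h(y)>0$, let $f_y(g)=f(g)f(g-y)/h(y)$; this is the
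distribution of $X$ given that $X-X'=y$. The chain rule for entropy gives
$$
 \sum_yh(y)\Ent(f_y)=2\Ent(f)-\Ent(h).
$$
For every $x\in G$ we also have
\begin{align*}
 \sum_yh(y)\Delta_{f_y}(x)
  &=\tfrac12\sum_{g,g'}|f(g+x)f(g'+x)-f(g)f(g')|\le2\Delta_f(x),\\
 \sum_yh(y)\Theta_{f_y}(x)
  &=1-\bigl(1-\Theta_f(x)\bigr)^2\le2\Theta_f(x).
\end{align*}
By \eqref{theta_eq} and \eqref{series_eq}, $Q(f)$ is a combination of the
numbers $\Theta_f(ka_i)$ with fixed nonnegative coefficients. So
$\sum_yh(y)N(f_y)\le2N(f)$ for both choices of $N$. Each $f_y$ satisfies
$W_N(t)\le\Ent(f_y)+tN(f_y)$, and averaging over $y$ gives
$$
 W_N(t)\le2\Ent(f)-\Ent(h)+2tN(f)=2W_N(t)-\Ent(h).
$$
The lemma follows.
\end{proof}

To pass between $P$ and $Q$ we introduce the dyadic sum
$$
 R_f(x)=\sum_{j\ge0}2^{-j}\,\Theta_f(2^jx).
$$

\begin{observation}\label{dyadic_obs}
For $y\ge0$ we have $\sum_{j\ge0}2^{-j}\min\{4^jy^2,1\}\le3y$. Moreover,
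every distribution $f$ satisfies
$$
 4Q(f)\le\sum_{i=1}^nR_f(a_i)\le19Q(f).
$$
\end{observation}

\begin{proof}
For $y>0$, choose an integer $k$ so that $z=2^ky\in[\frac12,1)$. The first
sum, extended over all $j\in\zet$, equals $y(2z+1/z)\le3y$.

Let $\omega(x)=\sum_{j\ge0}2^{-j}(1-\cos2\pi2^jx)$. By \eqref{theta_eq} it
remains to show that $4\|x\|\le\omega(x)\le19\|x\|$. Since
$1-\cos2\pi z\le2\min\{\pi^2z^2,1\}$, the first part gives
$\omega(x)\le6\pi\|x\|$. If $\|x\|>0$, choose $j\ge0$ with
$z=2^j\|x\|\in[\frac14,\frac12]$. On this interval $1-\cos2\pi z\ge4z$ by
concavity, so the $j$th term alone is at least $4\|x\|$.
\end{proof}

\begin{lemma}\label{smooth_lem}
Every distribution $f$ satisfies $P(f^\sharp)\le38\,Q(f)$ and
$Q(f^\sharp)\le6\,P(f)$.
\end{lemma}

\begin{proof}
Put $h=f^\sharp$ and
$$
 \eta(x)=\sum_g|h(g+2x)-2h(g+x)+h(g)|.
$$
The function $h$ is the convolution of $f$ with its reflection. Its second
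difference is therefore the convolution of their first differences, and so
\begin{equation}\label{eta_eq}
 \eta(x)\le4\Delta_f(x)^2.
\end{equation}

The Cauchy--Schwarz inequality gives $\Delta_f(x)^2\le2\Theta_f(x)$. From
the identity
$$
 2\bigl(h(g+x)-h(g)\bigr)
 =\bigl(h(g+2x)-h(g)\bigr)-\bigl(h(g+2x)-2h(g+x)+h(g)\bigr)
$$
we then get
$$
 \Delta_h(x)\le\tfrac12\Delta_h(2x)+\tfrac14\eta(x)
 \le\tfrac12\Delta_h(2x)+2\Theta_f(x).
$$
Iteration gives $\Delta_h(x)\le2R_f(x)$, and the first inequality follows
from Observation~\ref{dyadic_obs}.

For the second, we claim that all $p,q,r\ge0$ satisfy
\begin{equation}\label{three_eq}
 (p-q)^2+(q-r)^2\le\tfrac34(p-r)^2+2\,|p^2-2q^2+r^2|.
\end{equation}
Let $m=(p+r)/2$ and $m'=\sqrt{(p^2+r^2)/2}$. Since
$m'^2-m^2=(p-r)^2/4$ and $m'+m\ge|p-r|$, we have $0\le m'-m\le|p-r|/4$.
Also $(q-m')^2\le|q^2-m'^2|$. The left side of \eqref{three_eq} equals
$\frac12(p-r)^2+2(q-m)^2$, and
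$$
 2(q-m)^2\le4(q-m')^2+4(m'-m)^2\le2\,|p^2-2q^2+r^2|+\tfrac14(p-r)^2.
$$
This proves the claim.

Apply \eqref{three_eq} to the square roots of $h(g)$, $h(g+x)$ and
$h(g+2x)$, and sum over $g$. The result is
$\Theta_h(x)\le\frac38\Theta_h(2x)+\frac12\eta(x)$. Now take $x=2^ja_i$,
multiply by $2^{-j}$, and sum over $j\ge0$. By \eqref{eta_eq}, the
subadditivity of $\Delta_f$ and Observation~\ref{dyadic_obs},
\begin{align*}
 R_h(a_i)
 &\le\tfrac34R_h(a_i)+2\sum_{j\ge0}2^{-j}\min\{4^j\Delta_f(a_i)^2,1\}\\
 &\le\tfrac34R_h(a_i)+6\Delta_f(a_i).
\end{align*}
Hence $4Q(h)\le\sum_iR_h(a_i)\le24P(f)$.
\end{proof}

We can now join the two halves of the chain.

\begin{lemma}\label{main_lem}
We have $W_Q\prec_6W_P$ and $W_P\prec_{38}W_Q$.
\end{lemma}

\begin{proof}
Suppose that $W_P$ is differentiable at $t>0$, and let $f$ attain $W_P(t)$.
The affine function $\tau\mapsto\Ent(f)+\tau P(f)$ lies above $W_P$ and
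touches it at $t$, so $W_P'(t)=P(f)$. Lemmas~\ref{double_lem}
and~\ref{smooth_lem} give
$$
 W_Q(s)\le\Ent(f^\sharp)+sQ(f^\sharp)\le W_P(t)+6s\,W_P'(t).
$$
The other relation is proved by exchanging $P$ and $Q$.
\end{proof}

The next lemma integrates these differential inequalities.

\begin{lemma}\label{calc_lem}
Suppose that $U\prec_\lambda W$. Let $s>0$, and let $t>0$ lie in the domain
of $W$. Then the following hold.
\begin{enumerate}
\item[(a)] $W(t)\ge(1-e^{-t/(\lambda s)})\,U(s)$.
\item[(b)] $W(t)\ge\int_0^1ku^{k-1}\,U\bigl(ut/(k\lambda)\bigr)\,du$ for
$k=1,2$.
\item[(c)] $U(s)\le W(1)+2\lambda s\int_0^1(W(1)-W(u))\,du$.
\item[(d)] $U(1)\le W(7)+\frac\lambda6(W(7)-W(1))$, if $W$ is defined on
$[0,7]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from $U(s)\le W(\tau)+\lambda sW'(\tau)$. For (a), multiply by
$e^{\tau/(\lambda s)}$, integrate over $[0,t]$, and use $W(0)\ge0$. For
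(b), take $s=\tau/(k\lambda)$ to get
$(\tau^kW(\tau))'\ge k\tau^{k-1}U(\tau/(k\lambda))$, and integrate over
$[0,t]$. For (c), bound $W(\tau)$ by $W(1)$ and integrate against
$2\tau\,d\tau$ on $[0,1]$, noting that
$\int_0^1\tau W'(\tau)\,d\tau=\int_0^1(W(1)-W(u))\,du$. For (d), take
$s=1$, bound $W(\tau)$ by $W(7)$, and average over $[1,7]$.
\end{proof}

It remains to bound the dimension.

\begin{lemma}\label{dim_lem}
$D^*\le\frac32d$.
\end{lemma}

\begin{proof}
Fix $J\subseteq[n]$. Give each $I\subseteq J$ the weight
$\sum_{i\in I}2^i$, so that different sets have different weights. For
$g\in\Sigma_J$ let $F_g$ be the lightest subset of $J$ whose terms sum to
$g$, and let $\mathcal F$ be the family of these sets.

If $I\subseteq J$ and $|I|>d$, then $I$ has two distinct disjoint subsets
$I_1,I_2$ with equal sums, where $I_2$ is the lighter one. No
$F\in\mathcal F$ has $F\cap I=I_1$, since we could replace $I_1$ by $I_2$.
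Thus Theorem~\ref{hlw_thm} applies to $\mathcal F$.

For $i\in J$, consider the sets $\{g:i\notin F_g\}$ and
$\{g-a_i:i\in F_g\}$. Both lie in $\Sigma_{J\setminus\{i\}}$, and their
sizes add up to $|\Sigma_J|$. So they share at least
$|\Sigma_J|-|\Sigma_{J\setminus\{i\}}|$ elements. For each common element
$g$, the set $F_g\cup\{i\}$ represents $g+a_i$ and the set
$F_{g+a_i}\setminus\{i\}$ represents $g$. Comparing weights shows that
$F_{g+a_i}=F_g\cup\{i\}$. Theorem~\ref{hlw_thm} therefore gives
$$
 \sum_{i\in J}x_i\le d,\qquad\mbox{where }
 x_i=1-\frac{|\Sigma_{J\setminus\{i\}}|}{|\Sigma_J|}.
$$
As $0\le x_i\le\frac12$, we have $-\log(1-x_i)\le\frac32x_i$. The $i$th
term in \eqref{russo_eq} is independent of the event $i\in J$, so
$$
 t\Lambda'(t)=\Ex\sum_{i\in J}
 \log\frac{|\Sigma_J|}{|\Sigma_{J\setminus\{i\}}|}\le\tfrac32d .
$$
This suffices, because $D^*=\int_0^1t\Lambda'(t)\,dt$.
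\end{proof}

We are ready to deduce the main theorem.

\begin{proofof}{Theorem~\ref{main_thm}}
We must bound $|\Lambda(1)-\Psi(1)|$. Apply Lemma~\ref{calc_lem}(b) to
$W_P\prec_{3/2}\Lambda$ with $k=1$, and to $W_Q\prec_6W_P$ with $k=2$.
Since $W_Q\ge\Psi$, we obtain
\begin{equation}\label{lower_eq}
 \Lambda(1)\ge\int_0^1\!\!\int_0^12u\,\Psi(uv/18)\,du\,dv
 =\int_0^12(1-x)\,\Psi(x/18)\,dx .
\end{equation}
It follows that
$$
 \Psi(1)-\Lambda(1)\le2\int_0^1\bigl(\Psi(1)-\Psi(x/18)\bigr)\,dx\le36D.
$$
In the same way, the relations $W_Q\prec_1\Psi$, $W_P\prec_{38}W_Q$ and
$W_P\ge\Lambda$ give $\Psi(1)\ge\int_0^12(1-x)\Lambda(x/76)\,dx$. Hence
$\Lambda(1)-\Psi(1)\le152D^*$.

Next, Lemmas~\ref{sums_lem}, \ref{char_lem} and~\ref{calc_lem}(c) show that
\begin{align*}
 \Psi(1)&\le W_Q(1)\le W_Q(7)\le\Psi(1)+14D,\\
 \Lambda(1)&\le W_P(1)\le W_P(7)\le\Lambda(1)+21D^*.
\end{align*}
Applying Lemma~\ref{calc_lem}(d) to the two relations of
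Lemma~\ref{main_lem}, we find
\begin{align*}
 \Lambda(1)&\le W_P(1)\le\Psi(1)+\bigl(1+\tfrac{38}6\bigr)\,14D
   \le\Psi(1)+103D,\\
 \Psi(1)&\le W_Q(1)\le\Lambda(1)+42D^*.
\end{align*}
These four estimates and Lemma~\ref{dim_lem} prove the theorem.
\end{proofof}

\begin{proofof}{Corollary~\ref{lower_cor}}
Substitute $\Psi(t)\ge\log M+r\log t$ into \eqref{lower_eq}. This gives
$\log|\Sigma(\ba)|\ge\log M-r(\log18+\frac32)$, and $18e^{3/2}<81$.
Inequality \eqref{lower_eq} passes to infinite groups by the limiting
argument given earlier, so the same proof applies to them.
\end{proofof}

\begin{proofof}{Corollary~\ref{energy_cor}}
We use level sets, as in Hal\'asz~\cite{Hal}. Let
$B_s=\{\chi:\ell(\chi)\le s\}$ and $s_0=n/20$. Every $\chi\in B_{s_0}$
satisfies $\sum_{a\in A}\cos2\pi\chi(a)\ge n-2\pi s_0>\frac23n$. The
$2k$th moment of $|\sum_{a\in A}e^{2\pi i\chi(a)}|$ is $T$, so
$|B_{s_0}|/|G|\le3^kT/n^{2k}$.

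The set $B_{s_0}$ contains no nontrivial subgroup. Otherwise, averaging the
cosine sum over that subgroup would place more than $\frac23n$ elements of
$A$ in its annihilator, which is a proper subgroup of $G$.

Let $0<s\le s_0$ and $j=\lfloor s_0/s\rfloor\ge s_0/(2s)$. The $j$-fold
sumset of $B_s$ contains $0$ and lies in $B_{s_0}$, so its stabilizer is
trivial. By Kneser's theorem~\cite{Kn}, a $j$-fold sumset of $B_s$ with
trivial stabilizer has at least $j(|B_s|-1)+1$ elements. Thus
$|B_s|\le1+2s|B_{s_0}|/s_0$, and
$$
 Z(t)=\int_0^\infty te^{-ts}\,\frac{|B_s|}{|G|}\,ds
 \le\frac1{|G|}+\frac{40\cdot3^k\,T}{t\,n^{2k+1}}+e^{-tn/20}.
$$
Put $M=\min\{|G|,n^{2k+1}/T\}$. Since $T\ge n^k$, we have $M\le n^{k+1}$.
Each of the three terms is therefore $O_k(t^{-k-1}/M)$ for $0<t\le1$, and
Corollary~\ref{lower_cor} applies.
\end{proofof}

The last two theorems follow from part (a) of Lemma~\ref{calc_lem}.

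\begin{proofof}{Theorem~\ref{power_thm}}
From $W_P\prec_{3/2}\Lambda$, $W_Q\prec_6W_P$ and $W_Q\ge\Psi$ we get
\begin{align}
 \Lambda(\tfrac12)
 &\ge\bigl(1-e^{-\sqrt K/3}\bigr)\,W_P(1/\sqrt K)\notag\\
 &\ge\bigl(1-e^{-\sqrt K/3}\bigr)\bigl(1-e^{-\sqrt K/6}\bigr)\,W_Q(1/K)
  \ge(1-\epsilon)\,\Psi(1/K).\label{half_eq}
\end{align}
This implies the first inequality, since $\Lambda(1)\ge\Lambda(\frac12)$.
From $W_Q\prec_1\Psi$, $W_P\prec_{38}W_Q$ and $W_P\ge\Lambda$ we get
\begin{align*}
 \Psi(K)
 &\ge\bigl(1-e^{-\sqrt K/7}\bigr)\,W_Q(7\sqrt K)\\
 &\ge\bigl(1-e^{-\sqrt K/7}\bigr)\bigl(1-e^{-7\sqrt K/38}\bigr)\,W_P(1)
  \ge(1-\epsilon)\,\Lambda(1),
\end{align*}
which is the second.
\end{proofof}

\begin{proofof}{Theorem~\ref{cover_thm}}
Our choice of $K$ gives $\epsilon\log|G|=\frac14$. Under the hypothesis of
the first part,
$$
 \log|G|-\log\tfrac32\le\Psi(1/K)\le\log|G|.
$$
So \eqref{half_eq} yields
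$\Lambda(\frac12)\ge\log|G|-\log\frac32-\frac14>\log(|G|/2)$. A uniformly
random $J\subseteq[n]$ has the same distribution as its complement. Hence
some $J$ satisfies $|\Sigma_J|\,|\Sigma_{[n]\setminus J}|>|G|^2/4$, and
consequently $|\Sigma_J|+|\Sigma_{[n]\setminus J}|>|G|$. For every
$g\in G$ the sets $g-\Sigma_J$ and $\Sigma_{[n]\setminus J}$ must then
meet, so $\Sigma(\ba)=G$.

Conversely, if $\Sigma(\ba)=G$, then Theorem~\ref{power_thm} gives
$\Psi(K)\ge\log|G|-\frac14$. Therefore
$\sum_{\chi\ne0}e^{-K\ell(\chi)}\le e^{1/4}-1<\frac12$.
\end{proofof}

\end{document}
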